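\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bX}{{\mathbb X}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\E}{{\rm e}}
\newcommand{\I}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title{Convergence without summability\\ in fermionic quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We remove the summability of the propagator from the hypotheses under which
fermionic perturbation theory is known to converge. For every covariance we
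determine the radius of convergence up to a constant factor, in terms of its
operator norm and the $L^2$ norms of its rows and columns. The norm parameter
of the interaction only has to exceed the Gram constant, and this threshold
is optimal. We also show that the expansion around an arbitrary quadratic
Hamiltonian converges if the interaction is smaller than a universal multiple
of the temperature or of the gap. The proofs use a differential inequality on
a shrinking ball of covariances in place of a tree expansion.
\end{abstract}

\section{Introduction}

The general convergence theorems for fermionic perturbation expansions rest on
two properties of the covariance $C$. A Gram bound controls the loop lines of
the Feynman graphs, and the $L^1$ norm $|C|$ controls the lines of a spanning
tree \cite{GK,Les,FKT}. Salmhofer and Wieczerkowski \cite{SW} gave this
principle a concise form. If $C$ has Gram constant $\gamma_C$ and
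$|C|\le\omega_C\gamma_C^2$, the effective action is analytic in the
interaction $V$ on the ball $\omega_C\norm{V}_{h+3\gamma_C}<1$.

Pedra and Salmhofer \cite{PS} later replaced the Gram constant by a
determinant bound. Proofs based on Polchinski's equation were given by
Kroschinsky, Marchetti and Salmhofer \cite{KMS}, who completed the argument of
Brydges and Wright \cite{BW}, and by Obernolte and Salmhofer \cite{OS}. A
Hamiltonian version is in \cite{Chen}. In all of these results, the radius of
convergence is governed by an $L^1$ norm of the propagator.

An $L^1$ norm ignores oscillations. It grows with the volume for a sharp
momentum cutoff, and near a Fermi surface it is much larger than power
counting in momentum space suggests. Even for a single momentum shell, the
correct radius of convergence has required special techniques: sectors in two
dimensions \cite{FMRT}, and an auxiliary scale decomposition with Hadamard's
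inequality in three \cite{MR}.

We show that the $L^1$ norm is not needed. It can be replaced by two Hilbert
space norms, which in the translation invariant case are the supremum and the
$L^2$ norm of the propagator in momentum space. The resulting radius is sharp,
up to a constant, for each individual covariance. The interaction is measured
in the norm of \cite{SW}. The effective action has to be measured in a weaker
one, because its kernels are in general not summable if $C$ is not.

The idea is to consider all covariances in an operator norm ball at once, and
to let the ball shrink while the interaction is switched on. If a ratio of two
expectations has nonnegative real part on the ball and vanishes at one point,
then its radial derivative at that point dominates the effect of the entire
interaction, with no volume factor. Hence a fixed rate of shrinking keeps the
zeros of the partition function outside the ball.

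This strategy is modelled on the barrier argument of Marcus, Spielman and
Srivastava \cite{MSS} (see also \cite{LR}), where a bound on logarithmic
derivatives of a real stable polynomial is preserved at the cost of a shift of
the variables. In our situation nothing is real, and the Schwarz--Pick lemma
takes over the role of their monotonicity and convexity properties. The
quantity we propagate is a ratio of partition functions with and without one
mode, as in Dobrushin's treatment of polymer systems \cite{Dob}.

Section 2 contains the definitions and the three main theorems, Section 3
their proofs, and Section 4 an application and the limitations of the method.
Two lemmas on matrices are proven in the appendices. We use only Grassmann
Gaussian integration and elementary complex analysis.

\section{The setup and the main results}

\subsection{The constants of a covariance}

We follow the conventions of \cite{SW}. Let $\bX$ be a finite set and
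$\int\dd X$ a positive multiple of the sum over $\bX$. The Grassmann Gaussian
measure $\mu_C$ has $\int\dd\mu_C\,\psi(X)\bar\psi(Y)=C(X,Y)$, and we assume
$C\ne0$. A \emph{Gram constant} of $C$ is a number $\gamma_C$ such that
\begin{equation}\label{gram}
C(X,Y)=\ev{f_X,g_Y},\qquad \norm{f_X}\le\gamma_C,\quad\norm{g_Y}\le\gamma_C,
\end{equation}
for some vectors in a Hilbert space. An \emph{interaction} is an even
polynomial without constant term,
\[
V=\sum_{\bar m,m}\int\dd^{\bar m}\underline X\,\dd^m\underline X'\;
v_{\bar m,m}(\underline X,\underline X')\,
\bar\psi^{\bar m}(\underline X)\,\psi^m(\underline X'),
\]
whose kernels are complex and antisymmetric in each group of variables. Its
norm is
\[
\norm{V}_h=\sum_{\bar m,m}|v_{\bar m,m}|\,h^{\bar m+m},\qquad
|v|=\max_i\sup_{X_i}\int\prod_{j\ne i}\dd X_j\,|v(X_1,\dots,X_n)| .
\]
Let $\norm{C}$ be the norm of $C$ as an operator on $L^2(\bX)$, and let
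$|C|_2$ be the largest $L^2$ norm of a row $C(X,\cdot)$ or a column
$C(\cdot,Y)$. The constant that replaces $\omega_C$ is
\begin{equation}\label{omega}
\omega=\omega(C,h)=\max\Big\{\frac{\norm{C}}{h^2},\ \frac{|C|_2^2}{h^4}\Big\}.
\end{equation}
By Schur's test $\norm{C}\le|C|$, and by \eqref{gram}
$|C|_2^2\le\gamma_C^2|C|$. Thus $\omega\le\omega_C$ if $h\ge\gamma_C$. There
is no converse inequality. For instance, with the counting measure every
unitary matrix has $\gamma_C=\norm{C}=|C|_2=1$, while $|C|$ can be
$|\bX|^{1/2}$.

\subsection{A norm bound for the effective action}

Let $Z(V)=\int\dd\mu_C\,\E^V$. If $Z\neq0$, the effective action is
$W(V)=\log(Z^{-1}\mu_C*\E^V)$. We write its expansion in powers of $V$ as
$\sum_{p\ge1}W_p(V)/p!$.

For $V=\int\dd X\,\bar\psi(X)\psi(X)$, the kernel of $W_2/2$ is $\pm C$. So a
bound for $\norm{W}_h$ must involve $|C|$, and we test the kernels against
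functions instead. Call $\varphi_1,\dots,\varphi_n$ \emph{admissible} if
$\norm{\varphi_i}_2^2\le\omega$ for all $i$, and $\norm{\varphi_i}_\infty\le1$
for all but at most two $i$. Set
\[
|w|^*=\frac1\omega\,\sup_{\rm admissible}
\Big|\int w(X_1,\dots,X_n)\prod_{i=1}^n\varphi_i(X_i)\,\dd X_i\Big|,
\qquad
\norm{W}_h^*=\sum_{\bar m,m}|w_{\bar m,m}|^*\,h^{\bar m+m}.
\]
For $n=2$, $|w|^*$ is the operator norm. In general $|w|^*\le|w|$, by Schur's
test.

\begin{theorem}\label{th1}
For every $\theta>1$ there is a constant $a$, depending only on $\theta$, with
the following property. Assume \eqref{gram}, let $h\ge\theta\gamma_C$, and let
$V$ be an interaction with
\begin{equation}\label{small}
\zeta:=a\,\omega\,\norm{V}_h<1 .
\end{equation}
\begin{itemize}
\item[(i)] $Z(V)\ne0$. The functions $\log Z$ and $W$ are analytic on the ball
\eqref{small}, and $|\log Z(V)|\le\norm{V}_h\int\dd X$.
\item[(ii)] For all $P\ge0$,
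\begin{equation}\label{orderP}
\Big\Vert W(V)-\sum_{p=1}^P\frac1{p!}W_p(V)\Big\Vert_h^*
\le\frac1\omega\;\frac{\zeta^{P+1}}{1-\zeta}.
\end{equation}
\item[(iii)] The expectation $Z^{-1}\int\dd\mu_C\,\E^V(\,\cdot\,)$ is a convex
combination of Gaussian expectations whose covariances have Gram constant $h$
and operator norm at most $a\omega h^2$. In particular, every $n$--point
function is bounded by $h^n$.
\end{itemize}
\end{theorem}

\noindent
The covariances in (iii) may contain $\psi\psi$ and $\bar\psi\bar\psi$
contractions.

\subsection{The radius of convergence}

The constants $\gamma_C$, $\norm{C}$ and $|C|_2$ do not change when a colour
index is added, that is, when $C$ is replaced by $C\otimes1_N$. Let $\cR(C,h)$
be the supremum of all $r\ge0$ such that, for every $N$, $Z(V)\ne0$ for all
interactions with $N$ colours and $\norm{V}_h<r$.

\begin{theorem}\label{th2}
For every covariance $C$ and all $h\ge\theta\gamma_C$ with $\theta>1$,
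\[
\frac1{a\,\omega(C,h)}\le\cR(C,h)\le\frac1{\omega(C,h)} .
\]
There is a covariance with $\cR(C,\gamma_C)=0$, so Theorem \ref{th1} fails for
$\theta=1$.
\end{theorem}

\subsection{Quadratic Hamiltonians}

The time--ordered covariance of a many--fermion system has a determinant
bound, but no Gram constant that is uniform in the frequency cutoff \cite{PS}.
We treat this case in the operator formalism.

Let $c_1,\dots,c_{2n}$ be selfadjoint operators on $\bC^{2^n}$ with
$c_xc_y+c_yc_x=2\delta_{xy}$, and let $H_0$ be any selfadjoint operator that
is quadratic in them. After a Bogoliubov transformation and the subtraction of
a constant, $H_0=\sum_{j=1}^nE_jb_j^*b_j$ with $E_j\ge0$. Let $E_*=\min_jE_j$.
Let $V=\sum_Sv_Sc_S$, where $S$ runs over the nonempty even subsets of
$\{1,\dots,2n\}$, $c_S$ is the ordered product, and $v_S\in\bC$. Set
\[
|V|_h=\max_x\sum_{S\ni x}|v_S|\,h^{|S|},\qquad
\Lambda=\max\{\beta^{-1},E_*\}.
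\]

\begin{theorem}\label{th3}
If $|V|_{25}\le\Lambda$, then $\Tr\E^{-\beta(H_0+V)}\ne0$. For every $V$ and
$p\ge1$, the coefficient of $\lambda^p$ in
$(2n\beta)^{-1}\log\Tr\E^{-\beta(H_0+\lambda V)}$ is bounded by
$|V|_{25}^p\,\Lambda^{1-p}$.
\end{theorem}

Nothing is assumed about the range, the size or the regularity of the hopping.
By comparison, the condition in \cite{Chen} is that $\beta L_VL_g$ be small,
where $L_V$ is the local strength of $V$ and $L_g$ is the $\ell^1$ norm of the
free Green function. Theorem \ref{th3} removes the factor $L_g$.

The scale $\Lambda$ is optimal for every $H_0=\sum t_{ij}a_i^*a_j$. Indeed,
the perturbation $\lambda\sum_i(a_i^*a_i-\frac12)$ gives a zero at
$\lambda=-E+\I\pi/\beta$ for each eigenvalue $E$ of $t$.

\section{Zeros of Gaussian expectations}

\subsection{Balls of covariances}

Let $\cK$ be a finite--dimensional complex Hilbert space. We regard its
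vectors as the elements of degree one of the Grassmann algebra $\bigwedge\cK$.
A \emph{covariance} $G$ is an antisymmetric bilinear form on $\cK$, and
$\norm{G}$ is the operator norm of its matrix in an orthonormal basis. The
norm of a quadratic element $A=\frac12\sum A_{ij}e_ie_j$ is defined likewise,
by its antisymmetric matrix. The Gaussian expectation is
$\ev{u_1\cdots u_m}_G=\Pf\,(G(u_i,u_j))$, and Gram's inequality gives
\begin{equation}\label{pf}
|\ev{u_1\cdots u_m}_G|\le\norm{G}^{m/2}\prod_i\norm{u_i}.
\end{equation}

An operator $T$ on $\cK$ induces an algebra homomorphism $\hat T$. With
$(G\circ T)(u,v)=G(Tu,Tv)$ we have $\ev{\hat TF}_G=\ev{F}_{G\circ T}$. If $T$
is a contraction, $G\mapsto G\circ T$ maps each ball $\norm{G}\le\rho$ to
itself. For a unit vector $e$, let $\cN_e$ be the occupation number of the
mode $e$. It is characterized by
\begin{equation}\label{number}
\hat T=1+z\cN_e\qquad\mbox{for }T=1+z\,ee^*,\quad z\in\bC .
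\end{equation}
If $F$ is even and $\ev{F}_G\ne0$ for all $\norm{G}\le\rho$, let
\[
\eps(F,\rho)=\max_{\norm{G}\le\rho,\ \norm{e}=1}
\Big|\frac{\ev{\cN_eF}_G}{\ev{F}_G}\Big| .
\]
Let $T$ be a selfadjoint contraction with eigenvalues $t_j$. Applying
\eqref{number} to one eigenvector after the other, we get for
$\norm{G}\le\rho$
\begin{equation}\label{ratio}
|\ev{\hat TF}_G|\le|\ev{F}_G|\prod_j\big(1+(1-t_j)\,\eps(F,\rho)\big).
\end{equation}

For even $U$ and $\kappa>0$, define
\begin{equation}\label{bracket}
[U]_\kappa=\inf\Big\Vert\sum_S|\lambda_S|\,\kappa^{m_S}
\sum_{i=1}^{m_S}u_{S,i}u_{S,i}^*\Big\Vert .
\end{equation}
The infimum runs over all finite representations
$U=\lambda_0+\sum_S\lambda_S\,u_{S,1}\cdots u_{S,m_S}$ with even $m_S\geq2$
and $\norm{u_{S,i}}\le1$. This is a unitarily invariant seminorm. Since
$1-2\cN_e$ is induced by a reflection,
\begin{equation}\label{reflect}
[\cN_eU]_\kappa\le[U]_\kappa .
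\end{equation}

Theorem \ref{th1} will be deduced from the following statement, in which no
position space appears.

\begin{theorem}\label{th4}
Let $\kappa>1$, and let $U$ be even with
$[U]_\kappa\le\frac18(\log\kappa)^2$. Then $\ev{\E^U}_G\ne0$ for all
$\norm{G}\le1$, and $\ev{\E^U\,\cdot\,}_G/\ev{\E^U}_G$ is a convex combination
of expectations $\ev{\,\cdot\,}_{G'}$ with $\norm{G'}\le\kappa$.
\end{theorem}

\subsection{An estimate at boundary zeros}

We first note that damping some modes leaves room to insert a Gaussian factor
in them. This is a case of the known fact that Redheffer products of
contractions are contractions.

\begin{lemma}\label{room}
Let $T$ be a selfadjoint contraction, $D=(1-T^2)^{1/2}$ and $\norm{G}\le\rho$.
For every quadratic $A$ with $\norm{A}<1/\rho$ there are a number $c\ne0$ and
a covariance $G'$ with $\norm{G'}\le\rho$, both holomorphic in $A$, such that
\[
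\ev{\E^{\hat DA}\;\hat TF}_G=c\,\ev{F}_{G'}\qquad\mbox{for all }F.
\]
\end{lemma}

\begin{proof}
This is done in Appendix \ref{approom}.
\end{proof}

The next lemma is the central estimate.

\begin{lemma}\label{key}
Let $F$ and $Q$ be even, $\ev{F}_G\ne0$ for $\norm{G}\le\rho$,
$\eps(F,\rho)\le\eps$, and $\kappa^2\ge\rho(1+2\eps)$. Suppose that
$f(G)=\ev{Q}_G/\ev{F}_G$ has nonnegative real part on the ball
$\norm{G}\le\rho$ and vanishes at a point $G_0$ of this ball. Then
$d=-\frac{\dd}{\dd r}f(rG_0)|_{r=1}$ is real and nonnegative, and for all even
$U$
\begin{equation}\label{keyeq}
\Big|\frac{\ev{UQ}_{G_0}}{\ev{F}_{G_0}}\Big|\le\frac{4d}{1+2\eps}\,[U]_\kappa .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a positive functional.} For an operator $N$ on $\cK$ let
\[
\ell(N)=\frac{\dd}{\dd s}f\big(G_0\circ(1-sN)\big)\Big|_{s=0}.
\]
This is linear in $N$, and $\ell(1)=2d$. Let $N\ge0$. For $\re s\ge0$, the
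operator $T_s=(1-sN)(1+sN)^{-1}$ is a contraction. Thus $g(s)=f(G_0\circ T_s)$
is holomorphic on a neighbourhood of the closed right half--plane and has
$\re g\ge0$ on that half--plane. Because $g(0)=0$, the derivative
$g'(0)=2\ell(N)$ must be real and nonnegative. Hence $\ell$ is a positive
functional, so $d\ge0$ and
\begin{equation}\label{pos}
0\le\ell(N)\le2d\,\norm{N}\qquad\mbox{for }N\ge0 .
\end{equation}
Unless $g$ vanishes identically, it maps the open half--plane to itself, and
the Schwarz--Pick lemma gives $|g'(s)|\le|g(s)|/s$ for $s>0$. So $|g(s)|/s$ is
nonincreasing, and we obtain Julia's inequality
\begin{equation}\label{julia}
|g(s)|\le2s\,\ell(N)\qquad\mbox{for }s>0 .
\end{equation}

\emph{Step 2: one monomial.} Let $m\geq2$ be even and let $u_1,\dots,u_m$ have
norm at most one. We may assume that they are linearly independent, since
otherwise their product is zero. Let $N=\sum_iu_iu_i^*$ have the nonzero
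eigenvalues $\nu_1,\dots,\nu_m$, with orthonormal eigenvectors
$e_1,\dots,e_m$. Then $\sum_j\nu_j\le m$ and, up to a phase,
\begin{equation}\label{wedge}
u_1\cdots u_m=(\nu_1\cdots\nu_m)^{1/2}\,e_1\cdots e_m .
\end{equation}
Fix $s=(1+2\eps)^{-1}$. The operator $T=T_s$ multiplies $e_j$ by
$t_j=(1-s\nu_j)/(1+s\nu_j)$ and is the identity on the orthogonal complement
of the $e_j$. By nilpotency,
\begin{equation}\label{nil}
e_1\cdots e_m\,\hat TQ=e_1\cdots e_m\,Q .
\end{equation}
With $A=e_1e_2+\dots+e_{m-1}e_m$ and $D=(1-T^2)^{1/2}$, consider
\[
\pi(z)=\ev{\E^{z\hat DA}\;\hat TQ}_{G_0}.
\]
This is a polynomial of degree at most $m/2$. By \eqref{nil}, the coefficient
of $z^{m/2}$ is $\prod_j(1-t_j^2)^{1/2}\,\ev{e_1\cdots e_mQ}_{G_0}$.

By Lemma \ref{room}, $\pi(z)=c(z)\,\ev{F}_{G'(z)}\,f(G'(z))$ for $|z|<1/\rho$.
The first two factors have no zeros. The third is holomorphic with nonnegative
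real part, so it has no zeros or vanishes identically. In either case the
coefficient of $z^{m/2}$ has modulus at most
\[
\rho^{m/2}\,|\pi(0)|=\rho^{m/2}\,|g(s)|\,|\ev{\hat TF}_{G_0}| .
\]
We insert \eqref{ratio}, \eqref{julia} and \eqref{wedge}, and get
\[
\Big|\frac{\ev{u_1\cdots u_mQ}_{G_0}}{\ev{F}_{G_0}}\Big|
\le2s\,\ell(N)\prod_{j=1}^m
\Big(\frac{\rho\,\nu_j}{1-t_j^2}\Big)^{1/2}\big(1+(1-t_j)\eps\big).
\]
The $j$th factor of the product equals
\[
\Big(\frac\rho s\Big)^{1/2}\,\frac{1+s\nu_j(1+2\eps)}2
=\sqrt{\rho(1+2\eps)}\;\frac{1+\nu_j}2 .
\]
By the arithmetic--geometric inequality, the product is at most $\kappa^m$.

\emph{Step 3: summation.} Take a representation of $U$ as in \eqref{bracket}.
The constant term does not contribute because $\ev{Q}_{G_0}=0$. By Step 2 and
the linearity of $\ell$, the left side of \eqref{keyeq} is at most
$2s\,\ell\big(\sum_S|\lambda_S|\kappa^{m_S}\sum_iu_{S,i}u_{S,i}^*\big)$. Now
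apply \eqref{pos}.
\end{proof}

The sum over all vertices takes place inside $\ell$, as a sum of positive
operators. This is why an operator norm appears, and no volume factor.

\subsection{Proof of Theorem \ref{th4}}

We use the standard fact that a continuous function $\phi$ on $[t_1,t_2]$ is
nonincreasing if $\phi(t-\tau)\ge\phi(t)-o(\tau)$, as $\tau\downarrow0$, at
every $t\in(t_1,t_2]$. No uniformity of the error term is required.

We may assume that $U$ has no constant term. For $0\le t\le1$ let
\[
F_t=\E^{tU},\qquad\rho_t=\kappa^{1-t},\qquad\bar\eps=\tfrac12\log\kappa .
\]
Consider the maximal interval starting at $t=0$ on which $\ev{F_t}_G\ne0$ for
all $\norm{G}\le\rho_t$. It is open in $[0,1]$. On it
$\eps_t=\eps(F_t,\rho_t)$ is continuous, and $\eps_0=0$. We claim that
$\eps_t\le\bar\eps$. Because $\bar\eps<(\kappa-1)/2$, it suffices to show that
$\eps_t$ is nonincreasing as long as $\bar\eps\le\eps_t\le(\kappa-1)/2$.

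Fix such a $t$, and let the maximum defining $\eps_t$ be attained at $G_0$ and
$e$. Set $Q=(1+z\cN_e)F_t$, with $|z|=1/\eps_t$ and the phase of $z$ chosen so
that $\ev{Q}_{G_0}=0$. Then $|f-1|\le1$ on the ball of radius $\rho_t$, and
$\rho_t(1+2\eps_t)\le\kappa^2$, so Lemma \ref{key} applies. Because $1+z\cN_e$
is a homomorphism, $(1+z\cN_e)(UF_t)=U'Q$ with $U'=(1+z\cN_e)U$. Therefore
\begin{equation}\label{back}
\frac{\ev{(1+z\cN_e)F_{t-\tau}}_{\kappa^\tau G_0}}
{\ev{F_{t-\tau}}_{\kappa^\tau G_0}}
=-\tau\Big(d\log\kappa+\frac{\ev{U'Q}_{G_0}}{\ev{F_t}_{G_0}}\Big)+O(\tau^2).
\end{equation}
By \eqref{keyeq} and \eqref{reflect}, the last fraction has modulus at most
\[
\frac{4d}{1+2\eps_t}\Big(1+\frac1{\eps_t}\Big)[U]_\kappa
\le\frac{4d}{\bar\eps}\,[U]_\kappa\le d\log\kappa .
\]
So the real part of \eqref{back} is at most $O(\tau^2)$. It is also at least
$1-\eps_{t-\tau}/\eps_t$, since $\norm{\kappa^\tau G_0}\le\rho_{t-\tau}$. Thus
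$\eps_{t-\tau}\ge\eps_t-O(\tau^2)$, which proves the claim.

Now \eqref{ratio} with $T=0$ gives $|\ev{F_t}_G|\ge(1+\bar\eps)^{-\dim\cK}$
for $\norm{G}\le\rho_t$. So the maximal interval is also closed, and it equals
$[0,1]$. This proves $\ev{\E^U}_G\neq0$ for $\norm G\le1$.

For the second statement, let $\Phi$ be even and
\[
m_t=\min_{\norm{G}\le\rho_t}\re\frac{\ev{\Phi F_t}_G}{\ev{F_t}_G}.
\]
Let $G_0$ be a minimizer, $y$ the value of the fraction at $G_0$, and
$Q=(\Phi-y)F_t$. Lemma \ref{key} applies with $\eps=\bar\eps$. Equation
\eqref{back} holds with $\Phi-y$ in place of $1+z\cN_e$ and with $U'=U$, and
its real part is again at most $O(\tau^2)$. Thus $m_{t-\tau}\le m_t+O(\tau^2)$,
and hence $m_1\ge m_0$. In other words, for $\norm{G}\le1$,
\[
\re\frac{\ev{\Phi\,\E^U}_G}{\ev{\E^U}_G}
\ge\min_{\norm{G'}\le\kappa}\re\ev{\Phi}_{G'}
\qquad\mbox{for all even }\Phi .
\]
All these expectations vanish on odd elements. So no hyperplane separates the
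interacting expectation from the convex hull of the $\ev{\,\cdot\,}_{G'}$,
which is compact. \hfill$\square$

\subsection{Proof of Theorem \ref{th1}}

The statement is invariant under a rescaling of the measure $\dd X$ and of the
fields, and $\gamma_C$ may be increased. We therefore take the counting
measure, $\gamma_C=1$ and $h=\theta$. Then $\norm{C}\le\alpha$ and
$|C|_2^2\le\alpha$ with $\alpha=\theta^4\omega$. The next lemma provides a
Gram representation that reflects these bounds.

\begin{lemma}\label{factor}
Let $C$ have Gram constant $1$, $\norm{C}\le\alpha$, $|C|_2^2\le\alpha$, and
let $0<\delta\le1$. Then $C=A^*B$ with matrices $A$ and $B$ whose columns have
squared norm at most $1+5\delta$, and with
$\norm{A}^2,\norm{B}^2\le3\alpha/\delta^2$.
\end{lemma}

\begin{proof}
This is done in Appendix \ref{appfactor}.
\end{proof}

Fix $\delta\in(0,1]$ and $\kappa\in(1,2]$ such that $b=(1+6\delta)^{1/2}$
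satisfies $\kappa b<\theta$. The constants $c_1,c_2,c_3$ below depend only on
$\theta$, and $a$ is chosen large enough at the end.

Let $A_X,B_X\in\bC^L$ be the columns of $A$ and $B$. On
$\cK=\bC^L\oplus\bC^L$ take the covariance
$J((x,y),(x',y'))=x\cdot y'-y\cdot x'$, which has norm one. The substitution
\[
\psi(X)\mapsto(\overline{A_X},0),\qquad\bar\psi(X)\mapsto(0,B_X)
\]
turns $\int\dd\mu_C$ into $\ev{\,\cdot\,}_J$. Denote these vectors by $u_\xi$,
where $\xi$ runs over two copies of $\bX$. They satisfy
\begin{equation}\label{bessel}
\norm{u_\xi}\le b,\qquad\Big\Vert\sum_\xi u_\xi u_\xi^*\Big\Vert
\le\frac{4\alpha}{\delta^2}.
\end{equation}
For any family with \eqref{bessel}, let $V(u)$ be the result of substituting
it into $V$. Use the vectors $u_\xi/b$ in \eqref{bracket} and sum over all
arguments of the kernel except the $i$th. With $n=\bar m+m$, this gives
\begin{equation}\label{Vu}
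[V(u)]_\kappa\le\frac{4\alpha}{\delta^2}
\sum_{\bar m,m}n\,|v_{\bar m,m}|\,(\kappa b)^n\le c_1\,\omega\norm{V}_h .
\end{equation}
We take $c_1$ so large that also $n(n+1)(\kappa b/\theta)^n\le c_1$ for all
$n$. Let $c_2=8c_1/(\log\kappa)^2$ and assume $c_2\,\omega\norm{V}_h\le1$.

\emph{Proof of (i) and (iii).} By Theorem \ref{th4}, $Z(V)\ne0$, and the
interacting expectation is a convex combination of Gaussian ones with
covariances $G'(u_\xi,u_{\xi'})$, $\norm{G'}\le\kappa$. These have Gram
constant $\kappa^{1/2}b\le h$ and operator norm at most
$4\kappa\alpha/\delta^2$. With \eqref{pf}, this gives (iii). Analyticity
follows because $Z$ and $\mu_C*\E^V$ are polynomials in $V$. By (iii),
$|\frac{\dd}{\dd t}\log Z(tV)|\le|\bX|\,\norm{V}_h$ for $0\le t\le1$, which
completes (i).

\emph{Proof of (ii).} Let $\varphi_1,\dots,\varphi_k$ be admissible. We regard
each as a function of $\xi$ supported on one of the two copies of $\bX$. Let
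$\eta_i$ be new Grassmann generators, and let $Y(\varphi_1,\dots,\varphi_k)$
be the coefficient of $\eta_1\cdots\eta_k$ in $\E^{W(V)}$, evaluated at the
field $\sum_i\varphi_i\eta_i$. It vanishes for odd $k$.

To bound $Y$, enlarge $\cK$ by orthonormal vectors $\eta_i,\eta_i'$, and
extend $J$ as a direct sum of blocks with $J(\eta_i,\eta_i')=1$. Split
$\varphi_i=\varphi_i^<+\varphi_i^>$ according to whether
$|\varphi_i(\xi)|\le1$ or not. At most two of the $\varphi_i^>$ are nonzero,
and $\norm{\varphi_i^>}_1\le\norm{\varphi_i^>}_2^2\le\omega$. With
$\sigma=(\delta/k)^{1/2}$, set
\[
\tilde u_\xi=u_\xi+\sigma\sum_i\varphi_i^<(\xi)\eta_i,\qquad U=V(\tilde u),
\qquad R=V\Big(\tilde u+\sigma\sum_i\varphi_i^>\eta_i\Big)-U .
\]
Passing from $u$ to $\tilde u$ adds at most $\delta$ to the squared norms, and
at most $\delta\omega$ to the norm of the Gram matrix. By Lemma \ref{factor},
$\tilde u$ still satisfies \eqref{bessel}. So Theorem \ref{th4} applies to
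$U$.

Since $\eta_i^2=0$, every term in $R$ contains either one factor
$\varphi_i^>$ or two different ones. We use the $\ell^1$ bound in the first
case and Schur's test in the second. Thus $R$ is a linear combination of
products of vectors of norm at most $b$, and the moduli of its coefficients,
weighted with $(\kappa b)^n$ in degree $n$, add up to at most
\[
\omega\sum_{\bar m,m}\big(2n+n(n-1)\big)\,|v_{\bar m,m}|\,(\kappa b)^n
\le c_1\,\omega\norm{V}_h\le1 .
\]
By \eqref{pf}, $|\ev{\E^R\eta_1'\cdots\eta_k'}_{G'}|\le\E\,\kappa^{k/2}$ for
all $\norm{G'}\le\kappa$. Under $J$, the $\eta_i$ contract only with the
$\eta_i'$, so
\[
\ev{\E^U}_J=Z(V),\qquad
\ev{\E^U\,\E^R\eta_1'\cdots\eta_k'}_J
=\pm Z(V)\,\sigma^k\,Y(\varphi_1,\dots,\varphi_k).
\]
Theorem \ref{th4} now gives $|Y|\le\E\,(\kappa k/\delta)^{k/2}$. Because $Y$
vanishes at $V=0$, Schwarz's lemma on the complex line through $V$ improves
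this to
\[
|Y(\varphi_1,\dots,\varphi_k)|\le y_k:=
c_2\,\omega\norm{V}_h\;\E\,(\kappa k/\delta)^{k/2}.
\]

The function $y(z)=\sum_{k\ge1}y_kz^k/k!$ is entire, and
$y(2h)=c_3\,\omega\norm{V}_h$. Subfamilies of admissible families are
admissible. Expanding the logarithm in $W=\log\E^W$, we see that the
coefficient of $\eta_1\cdots\eta_n$ in $W$ is bounded by $n!$ times the
coefficient of $z^n$ in $-\log(1-y(z))$. When the first $\bar m$ test
functions belong to $\bar\psi$ and the other $m$ to $\psi$, the former
coefficient is $\bar m!\,m!\int w_{\bar m,m}\prod_i\varphi_i$. Since
$\sum_{\bar m+m=n}n!/(\bar m!\,m!)=2^n$,
\[
\omega\,\norm{W(V)}_h^*\le-\log(1-y(2h))\le1
\qquad\mbox{if }\max\{c_2,2c_3\}\,\omega\norm{V}_h\le1 .
\]
Take $a\ge\max\{c_2,2c_3\}$. Cauchy's estimate for $W(\lambda V)$ on the
circle $|\lambda|=1/\zeta$ gives $\omega\norm{W_p(V)}_h^*\le p!\,\zeta^p$, and
\eqref{orderP} follows by summing over $p>P$. \hfill$\square$

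\subsection{Proof of Theorem \ref{th2}}

The lower bound is Theorem \ref{th1}. For the upper bound we exhibit a zero of
$Z$ for each of the two terms in \eqref{omega}. We again use the counting
measure.

Let $Cv=\norm{C}u$ and $C^*u=\norm{C}v$ with unit vectors $u,v$. Choose
diagonal unitary matrices $\sigma,\tau$ with $\sigma u=\bar u$ and
$\tau\bar v=v$. With two colours, let
\[
V=\lambda\sum_X\big(\sigma_X\,\psi_1(X)\psi_2(X)
+\tau_X\,\bar\psi_1(X)\bar\psi_2(X)\big).
\]
Then $\norm{V}_h=|\lambda|h^2$, and
$Z=\det(1-\lambda^2\sigma C\tau C^{\rm t})$ by the Cauchy--Binet formula.
Since $\sigma C\tau C^{\rm t}\bar u=\norm{C}^2\bar u$, there is a zero at
$\lambda=1/\norm{C}$. Thus $\cR\le h^2/\norm{C}$.

Next, fix $X$ with $s=\sum_Y|C(X,Y)|^2>0$, and choose phases with
$\tau_YC(X,Y)^2=-|C(X,Y)|^2$. With $2k$ colours, let
\[
V=\frac{h^2}s\sum_{j=1}^k\sum_Y\tau_Y\,\bar\psi_{2j-1}(Y)\bar\psi_{2j}(Y)
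-h^{-2k}\,\psi_1(X)\cdots\psi_{2k}(X).
\]
The quadratic part alone has partition function $1$, does not couple different
pairs of colours, and gives $\psi_{2j-1}(X)\psi_{2j}(X)$ the expectation
$h^2$. So $Z=1-h^{-2k}h^{2k}=0$, while $\norm{V}_h=h^4/(2s)+1/(2k)$. Letting
$k\to\infty$ gives $\cR\le h^4/(2s)$. Columns are treated by exchanging $\psi$
and $\bar\psi$.

Finally, let $\bX$ be a point and $C=\gamma_C=1$. With $k$ colours,
$V=-\prod_{j=1}^k\psi_j\bar\psi_j$ has $Z=0$ and $\norm{V}_1=1/k$. Hence
$\cR(C,1)=0$. \hfill$\square$

\subsection{Proof of Theorem \ref{th3}}

We apply Lemma \ref{key} along the imaginary time evolution. For a covariance
$M$ we write $\mu_M*$ for the Gaussian convolution, so that
$\ev{\mu_M*F}_Y=\ev{F}_{M+Y}$. For $\xi\in\cK^*$, $\partial_\xi$ is the
antiderivation with $\partial_\xi u=\xi(u)$. Assume $|V|_{25}\le\Lambda$.

\medskip\noindent
\emph{Step 1: the trace as a Gaussian expectation.} We use the usual doubling
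of Fock space. Let $\cK$ have the orthonormal basis $e_j,e_j'$, $j\le n$.
Represent $b_j^*$ and $b_j'^*$ on $\bigwedge\cK$ by multiplication with $e_j$
and $e_j'$. Let $J$ be the direct sum of the blocks $J(e_j,e_j')=1$, and
$\Omega=\exp\sum_je_je_j'$. Then $\ev{F}_J$ is the inner product of $\Omega$
and $F$, so $\Tr X=\ev{X\Omega}_J$ for every polynomial $X$ in the $c_x$.

We have $b_j\Omega=b_j'^*\Omega$ and $b_j^*\Omega=-b_j'\Omega$. Let $c_x'$
arise from $c_x$ by the substitution $b_j\mapsto\I b_j'^*$,
$b_j^*\mapsto-\I b_j'$. The $c_x'$ are selfadjoint, obey the same relations as
the $c_x$, and anticommute with them. Moreover $c_x\Omega=-\I c_x'\Omega$, so
$c_S\Omega=\pm c_S'\Omega$ for even $S$. Hence
$(H_0+V)\Omega=(H_0'+V')\Omega$, where $H_0'=\sum_jE_jb_j'^*b_j'$ and
$V'=\sum_S\pm v_Sc_S'$. Since $H_0+V$ commutes with $H_0'+V'$,
\begin{equation}\label{trace}
\Tr\E^{-\beta(H_0+V)}=\ev{\Psi_{\beta/2}}_J,\qquad
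\Psi_t=\E^{-t(H_0+H_0'+V+V')}\,\Omega .
\end{equation}
Note that $\E^{-t(H_0+H_0')}=\hat T_t$, where $T_t$ multiplies $e_j$ and
$e_j'$ by $\E^{-tE_j}$.

\medskip\noindent
\emph{Step 2: the balls.} For $0\le t\le\beta/2$ let
\[
\cB_t=\{G:\norm{G-J/2}\le\rho_t\},\qquad
\rho_t=\frac12+\Lambda\int_0^{\beta/2-t}\E^{-2E_*s}\,\dd s .
\]
Then $\frac12\le\rho_t\le1$ and $J\in\cB_{\beta/2}$. For $0\le\tau\le t$,
\begin{equation}\label{invariant}
\norm{G-J/2}\le\rho_t+\Lambda\tau\quad\Longrightarrow\quad
G\circ T_\tau\in\cB_{t-\tau}.
\end{equation}
To see this, let $D=(1-T_\tau^2)^{1/2}$, so that $J=J\circ T_\tau+J\circ D$.
Write $G-J/2=Y_1+Y_2$ with $\norm{Y_1}\le\frac12$ and
$\norm{Y_2}\le\rho_t-\frac12+\Lambda\tau$. By the Cauchy--Schwarz inequality,
$\norm{Y_1\circ T_\tau-\frac12J\circ D}\le\frac12$. Also
$\norm{Y_2\circ T_\tau}\le\E^{-2E_*\tau}\norm{Y_2}\le\rho_{t-\tau}-\frac12$.
Adding these bounds gives \eqref{invariant}.

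As long as $\ev{\Psi_t}_G$ has no zero on $\cB_t$, define
\[
K_t=\max\Big\{\Big|\frac{\ev{\Psi_t}_{G+B}}{\ev{\Psi_t}_G}-1\Big|:\
G\in\cB_t,\ \operatorname{rank}B\le2,\ \norm{B}\le1\Big\}.
\]
For such covariances $B$, $\ev{\,\cdot\,}_{G+zB}$ is affine in $z$. By
\eqref{tilt} below, $\ev{\Omega}_{J/2+Y}^2=\det(\frac32-YJ)$, which is nonzero
for $\norm{Y}<\frac32$. Hence $K_0\le2$.

We shall show that $K_t$ is nonincreasing as long as $2\le K_t\le3$, so that
$K_t\le2$ wherever it is defined. This excludes a first time at which a zero
appears on $\cB_t$. Indeed, before that time the logarithmic gradient of
$\ev{\Psi_t}_G$ on $\cB_t$ is bounded, and so is the ratio of any two of its
values there. At that time $\ev{\Psi_t}_G$ would then vanish on $\cB_t$, hence
for all $G$. The principal Pfaffians of $G$ are linearly independent
polynomials, so $\Psi_t=0$, which is impossible.

\medskip\noindent
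\emph{Step 3: the boundary zero.} Fix $t$ with $2\le K_t\le3$, and let the
maximum be attained at $B$ and $G=J/2+Y_0$. In a suitable orthonormal basis
$Y_0$ is a direct sum of $2\times2$ blocks. By the maximum principle in each
block, we may assume that $Y_0/\rho_t$ is unitary. Multiply $B$ by a number of
modulus $1/K_t$ so that $\ev{\Psi_t}_{J/2+Y_0+B}=0$. Set
\[
M=J/2+B,\qquad F=\mu_{J/2}*\Psi_t,\qquad Q=\mu_M*\Psi_t .
\]
Then $\norm{M}\le1$. The function $f(Y)=\ev{Q}_Y/\ev{F}_Y$ vanishes at $Y_0$
and satisfies $|f-1|\le1$ for $\norm{Y}\le\rho_t$. For a unit vector $e$, the
form $Y\circ(1-ee^*)-Y$ has rank at most two and norm at most $\norm{Y}$. Thus
$\eps(F,\rho_t)\le3$, and Lemma \ref{key} applies with $\eps=\kappa=3$.

\medskip\noindent
\emph{Step 4: from operators to Grassmann polynomials.} We claim that
\begin{equation}\label{wick}
\ev{(V+V')\Psi_t}_{M+Y_0}=\ev{UQ}_{Y_0}
\quad\mbox{for some even $U$ with }[U]_3\le2\,|V|_{23}.
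\end{equation}
For $p,q\in\cK$ define the operators $\phi_p=p-\partial_{M(p,\cdot)}$ and
$\chi_q=q-\partial_{(M+Y_0)(q,\cdot)}$. Integration by parts gives, for all
$\Psi$,
\begin{equation}\label{ibp}
\mu_M*(\phi_p\Psi)=p\,(\mu_M*\Psi),\qquad\ev{\chi_q\Psi}_{M+Y_0}=0 .
\end{equation}
The $\phi$'s anticommute among themselves, so do the $\chi$'s, and
$\phi_p\chi_q+\chi_q\phi_p=Y_0(p,q)$.

For $\mathbf a\in\bC^{2n}$, the operator $\sum_x\mathbf a_xc_x$ has the form
$u+\partial_\xi$ with $\norm{u}^2+\norm{\xi}^2=2\norm{\mathbf a}^2$. It equals
$\phi_p+\chi_q$ if
\[
Y_0(q,\cdot)=-\xi-M(u,\cdot),\qquad p=u-q .
\]
Since $\norm{Y_0^{-1}}\le2$, the solution satisfies
$\norm{q}\le4\norm{\mathbf a}$ and $\norm{p}\le6\norm{\mathbf a}$. Hence
$c_x=\phi_{p_x}+\chi_{q_x}$ with $\sum_xp_xp_x^*\le36$, and the matrix
$k_{xy}=Y_0(p_x,q_y)$ has norm at most $24$. The relations of the $c_x$ give
$k_{xy}=-k_{yx}$ for $x\ne y$. So off the diagonal $k$ agrees with
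$k'=(k-k^{\rm t})/2$.

Moving all $\chi$'s to the left by Wick's theorem and using \eqref{ibp}, we
get
\[
\ev{c_S\Psi_t}_{M+Y_0}=\sum_{R\subset S,\ |R|\ {\rm even}}\pm\Pf(k'_R)\,
\Big\langle\prod_{x\in S\setminus R}p_x\;Q\Big\rangle_{Y_0},
\qquad|\Pf(k'_R)|\le5^{|R|}.
\]
Use the vectors $p_x/6$ in \eqref{bracket}. The contribution of $V$ to $[U]_3$
is then at most
$\max_x\sum_{S\ni x}|v_S|\sum_{R\subset S}5^{|R|}18^{|S\setminus R|}=|V|_{23}$.
The same argument applies to $V'$. This proves \eqref{wick}.

\medskip\noindent
\emph{Step 5: the differential inequality.} Let
$G_\tau=J/2+(1+\Lambda\tau/\rho_t)Y_0$. Since
$\hat T_\tau\Psi_{t-\tau}=\Psi_t+\tau(V+V')\Psi_t+O(\tau^2)$,
\[
\frac{\ev{\Psi_{t-\tau}}_{(G_\tau+B)\circ T_\tau}}
{\ev{\Psi_{t-\tau}}_{G_\tau\circ T_\tau}}
=\tau\Big(-\frac{\Lambda d}{\rho_t}+\frac{\ev{UQ}_{Y_0}}{\ev{F}_{Y_0}}\Big)
+O(\tau^2).
\]
By \eqref{keyeq} and \eqref{wick}, the last fraction has modulus at most
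$\frac87d\,|V|_{23}\le d\,|V|_{25}\le\Lambda d$. As $\rho_t\le1$, the real
part of the right side is at most $O(\tau^2)$. By \eqref{invariant}, and
because $B\circ T_\tau$ has rank at most two and norm at most $1/K_t$, the
real part of the left side is at least $1-K_{t-\tau}/K_t$. Thus
$K_{t-\tau}\ge K_t-O(\tau^2)$, as required in Step 2. By \eqref{trace}, the
trace is nonzero.

Finally, let $V\neq0$ be arbitrary and $\lambda_0=\Lambda/|V|_{25}$. The
logarithm of $\Tr\E^{-\beta(H_0+\lambda V)}/\Tr\E^{-\beta H_0}$ is analytic
for $|\lambda|\le\lambda_0$. By the Trotter formula and H\"older's inequality,
its real part is at most $\beta\lambda_0\sum_S|v_S|\le n\beta\Lambda$.
Carath\'eodory's inequality bounds its $p$th Taylor coefficient by
$2n\beta\Lambda\lambda_0^{-p}$. \hfill$\square$

\section{Discussion}

Let $C$ be translation invariant with symbol $\hat C$. One can take
$\gamma_C^2=\norm{\hat C}_1$, and then $\norm{C}=\norm{\hat C}_\infty$ and
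$|C|_2^2\le\norm{\hat C}_\infty\norm{\hat C}_1$. For a quartic interaction with
kernel $v$, Theorem \ref{th1} with $h=2\gamma_C$ gives convergence if
\[
4a\;|v|\;\norm{\hat C}_\infty\,\norm{\hat C}_1<1 .
\]
This is the condition suggested by power counting in momentum space. On a
shell of width $\epsilon$ around a Fermi surface, $\hat C=O(\epsilon^{-1})$,
and the support has volume $O(\epsilon^2)$ in frequency and momentum if the
density of states is bounded. The radius of convergence is therefore bounded
below independently of $\epsilon$. This is the property established in
\cite{FMRT} in two dimensions and in \cite{MR} in three. Here it holds in
every dimension, with no assumption on the curvature of the Fermi surface or
the smoothness of the cutoff.

Two recent lines of work are related to ours. Rayudu, Misawa, Zhao and
Takahashi \cite{RMZT} prove a Lee--Yang theorem in an external field for
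fermionic interactions of a special form, without any smallness condition. We
need smallness, but no sign or special form. Bu and Ren \cite{BR}, and the
works they cite, write Gibbs density matrices of sparse Hamiltonians as
mixtures of Gaussian states. Theorem \ref{th1}(iii) is a statement of the same
kind for Grassmann integrals, but the Gaussian expectations in it are complex
and need not be states.

Our results have two limitations. First, the norm on $W$ in \eqref{orderP} is
weaker than the norm on $V$. This is why the same $h$ can appear on both
sides; we make no claim about the best shift of $h$ in the bound of \cite{SW}
for $\norm{W}_h$. It also means that Theorem \ref{th1} can be applied after
summable parts of a covariance have been integrated with the bounds of
\cite{SW,PS}, but that it cannot be iterated as it stands. In particular, it
does not replace the renormalized multiscale expansions that reach
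exponentially low temperatures in two dimensions \cite{DR,BGM}. Second,
Theorem \ref{th3} covers the main example of a covariance that has only a
determinant bound, but we do not know whether $\gamma_C$ can be replaced by a
determinant bound in Theorem \ref{th1} in general.

\appendix

\section{Proof of Lemma \ref{room}}\label{approom}

For a quadratic element $A'$, the standard formulas for Gaussian integrals
read, in matrix notation,
\begin{equation}\label{tilt}
\ev{\E^{A'}}_G^2=\det(1-GA'),\qquad
\ev{\E^{A'}F}_G=\ev{\E^{A'}}_G\,\ev{F}_{(1-GA')^{-1}G},
\end{equation}
the second one provided that the determinant is nonzero. Choose an orthonormal
basis in which $T$ and $D$ are real diagonal matrices. Then $A'=\hat DA$ has
the matrix $DAD$, and $\norm{GDAD}<1$. So the identity in the lemma holds with
$c=\ev{\E^{A'}}_G\ne0$ and
\[
G'=T\,(1-GDAD)^{-1}G\,T .
\]
For a vector $x$, let $y=(1-GDAD)^{-1}GTx$, so that $y=G(Tx+D\,ADy)$. Because
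$T^2+D^2=1$, the map $(x,x')\mapsto Tx+Dx'$ is a contraction. Therefore
\[
\norm{y}^2\le\rho^2\big(\norm{x}^2+\norm{ADy}^2\big)
\le\rho^2\norm{x}^2+\norm{Dy}^2 ,
\]
and $\norm{G'x}^2=\norm{Ty}^2=\norm{y}^2-\norm{Dy}^2\le\rho^2\norm{x}^2$.
\hfill$\square$

\section{Proof of Lemma \ref{factor}}\label{appfactor}

By hypothesis $C=A_0^*B_0$, where the columns of $A_0$ and $B_0$ have norm at
most one. They span a finite--dimensional space. Let $\Pi$ and $\Pi'$ be the
spectral projections of $A_0^*A_0$ and $B_0^*B_0$ for the interval
$(\alpha/\delta^2,\infty)$. Since $\Pi\le(\delta^2/\alpha)A_0^*A_0$, the
columns of $\Pi$ have norm at most $\delta\alpha^{-1/2}$, and the same holds
for $\Pi'$. With $s=(\alpha/\delta)^{1/2}$, set
\[
A=\begin{pmatrix}A_0(1-\Pi)\\ s\,\Pi\\ s^{-1}C^*(1-\Pi)\end{pmatrix},\qquad
B=\begin{pmatrix}B_0(1-\Pi')\\ s^{-1}C\\ s\,\Pi'\end{pmatrix}.
\]
Then $A^*B=(1-\Pi)C(1-\Pi')+\Pi C+(1-\Pi)C\Pi'=C$.

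The columns of the top blocks have norm at most one, because
$(1-\Pi)A_0^*A_0(1-\Pi)\le A_0^*A_0$, and likewise for $B_0$. The columns of
$C$ and $C^*$ have norm at most $\alpha^{1/2}$. Those of $C^*\Pi$ have norm at
most $\norm{C}\,\delta\alpha^{-1/2}\le\delta\alpha^{1/2}$. So the columns of
$A$ and $B$ have squared norm at most
$1+\delta+\delta(1+\delta)^2\le1+5\delta$. Adding the squared operator norms
of the blocks gives
$\norm{A}^2,\norm{B}^2\le\alpha(\delta^{-2}+\delta^{-1}+\delta)
\le3\alpha/\delta^2$. \hfill$\square$

\end{document}
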